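\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\I}{\mathscr I}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\LPR}{\mathrm{LPR}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[The LPR property of unitary ideals]
{On the Littlewood--Paley--Rubio de Francia \\ property of unitary ideals}
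\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Banach spaces known so far to satisfy Rubio de Francia's Littlewood--Paley
inequality for arbitrary intervals all embed into Banach lattices with finite
cotype. We show that there are others. The Orlicz--Schatten class associated with
$t^2\log^{-\beta}(e+1/t)$, $\beta>0$, satisfies the inequality in $L^p(w)$ for all
$2<p<\infty$ and $w\in A_{p/2}$, although it fails Pisier's property $(\alpha)$.
It also fails the corresponding inequality for the Walsh system. The proof rests on
an operator-valued Rubio de Francia inequality whose loss is logarithmic in the rank
and independent of the number of intervals. In particular, the inequality holds from
the Schatten class $\Sch^q$ into $\Sch^s$ whenever $2\le q<s<\infty$.
\end{abstract}


\maketitle

\section{Introduction}

For an interval $I\subseteq\R$ let $S_I$ be the Fourier multiplier with symbol
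$\one_I$. Rubio de Francia \cite{RdF} proved that the square function
$(\sum_j|S_{I_j}f|^2)^{1/2}$ is bounded on $L^p(\R)$, $2\le p<\infty$, uniformly
over all families of disjoint intervals. Following Berkson, Gillespie and Torrea
\cite{BGT}, a Banach space $X$ is said to have the
\emph{Littlewood--Paley--Rubio de Francia property} $\LPR_p$ if
\begin{equation}\label{eq:LPR}
\E\Big\|\sum_j r_jS_{I_j}f\Big\|_{L^p(\R;X)}^p\le C^p\|f\|_{L^p(\R;X)}^p
\end{equation}
for all finite families of disjoint intervals, where $(r_j)$ is a Rademacher
sequence. This property is the basic hypothesis in the vector-valued multiplier
theorems of Hyt\"onen and Potapov \cite{HP}.

Hyt\"onen, Torrea and Yakubovich \cite{HTY} showed that \eqref{eq:LPR} holds for
intervals of equal length if and only if $X$ is a UMD space with type $2$. For
arbitrary intervals, they noted that little was known beyond the classical
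$L^p$-spaces. Potapov, Sukochev and Xu \cite{PSX} then proved $\LPR_p$,
$2<p<\infty$, for Banach lattices whose $2$-concavification is a UMD space; see also
\cite{ALV}. Whether there are any examples which do not come from lattices has
remained open. As Deng, Lorist and Veraar \cite{DLV} recently recorded, every space
known to have $\LPR_p$ is isomorphic to a subspace of a Banach function space. The
function spaces in question have finite cotype; without this restriction the
statement would of course be empty.

The obstacle is visible in \cite[Section 2]{PSX}. One cuts each $I_j$ into Whitney
pieces $I_{jk}$ and arrives at a double Rademacher sum with coefficients $r_jr_k'$.
The known arguments continue by replacing these products with independent signs
$r_{jk}$. This step uses Pisier's property $(\alpha)$, which holds in lattices with
finite cotype but not in the Schatten classes $\Sch^s$, $s\ne2$. For the Walsh
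system, Chen and Hong \cite{CH} have shown that the analogue of \eqref{eq:LPR} is in
fact false for $X=\Sch^p$, $2<p<\infty$.

Here we solve the problem by constructing spaces which have $\LPR_p$ for all
$2<p<\infty$ and fail property $(\alpha)$. Our first main result
(Theorem \ref{thm:Schatten}) is an estimate for operator-valued functions in terms of
their singular values $\sigma_1\ge\sigma_2\ge\dots$: for $2<p,s<\infty$ and
$w\in A_{p/2}$,
\[
\Big(\E\Big\|\sum_j r_jS_{I_j}f\Big\|_{L^p(w;\Sch^s)}^p\Big)^{1/p}
\le C\sum_{i\ge0}(i+1)^{1-2/s}\,2^{i/s}\,\|\sigma_{2^i}(f)\|_{L^p(w)}.
\]
Consequently, Rubio de Francia's inequality holds from $\Sch^q$ into $\Sch^s$ for all
$2\le q<s$. For $n\times n$ matrices it holds in $\Sch^s$ with a constant
$O((\log n)^{2-2/s})$, whereas comparison with the Hilbert--Schmidt norm gives
$O(n^{1/2-1/s})$. We make no claim about $\LPR_p$ for the infinite-dimensional class
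$\Sch^s$ itself, a question discussed in \cite{CH,DLV}, nor about the sharpness of
the logarithm.

Our second main result (Theorem \ref{thm:Orlicz}) removes the loss altogether for a
class of Orlicz ideals $\Sch^\Phi$. These are the ideals in which a projection of
rank $n$ has norm comparable to $\sqrt n\,e^{-h(\log n)}$, where $h$ is concave and
$\int_1^\infty h(v)v^{-2}\,dv<\infty$. The function
$\Phi(t)=t^2\log^{-\beta}(e+1/t)$ is an example for each $\beta>0$. In
Section \ref{sec:counter} we check that, for unbounded $h$, these ideals fail property
$(\alpha)$ and therefore embed into no Banach lattice with finite cotype. They also
show that $\LPR_p$ does not imply its Walsh counterpart studied in \cite{CH,Tse}.

We use Rubio de Francia's sharp function method, with the Whitney decomposition
anchored at the endpoints as in \cite{PSX}, together with Musat's interpolation
theorem for noncommutative BMO \cite{Mus}. The new step is the estimate for the row
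oscillation in Section \ref{sec:matrix}. The pairs $(j,k)$ occurring in the Whitney
decomposition form a triangular array. We split it into rectangles by the classical
Rademacher--Menshov argument, but we do so according to the mass of the vector on which
the operator norm is tested. After about $\log n$ steps, where $n$ is the rank, what is left
can be handled in the Hilbert--Schmidt norm. Thus the number of intervals never
enters. A logarithmic dependence on the dimension is familiar from the matrix
Carleson embedding theorem \cite{NPTV}.

\section{Preliminaries}

All vector spaces are complex, and Hilbert space norms are written $|\cdot|$. We put
$e_a(x)=e^{2\pi iax}$ and $\widehat f(a)=\int_\R e_{-a}f\,dx$. The mean of $f$ over a
bounded interval $Q$ is $\lb f\rb_Q$, and $M$ is the uncentred Hardy--Littlewood
maximal operator. For the standard facts on Muckenhoupt weights we refer to \cite{Gra}.

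\subsection{The LPR property} (See \cite{HTY,PSX}).
Let $2<p<\infty$ and $w\in A_{p/2}$. For a function $g$ on $\R$ with values in a
Banach space $X$, possibly depending on a Rademacher sequence, we write
\[
\|g\|_{p,w;X}:=\Big(\E\int_\R\|g\|_X^p\,w\,dx\Big)^{1/p}.
\]
For a finite family $\I=(I_j)_{j=1}^N$ of disjoint bounded intervals let
\[
R_\I f:=\sum_{j=1}^Nr_jS_{I_j}f.
\]
Simple functions are always assumed to have compact support. We denote by
$\Lambda_{p,w}(X)$ the least $C\in[0,\infty]$ such that
$\|R_\I f\|_{p,w;X}\le C\|f\|_{p,w;X}$ for all $\I$ and all simple $f:\R\to X$. Thus $X$
has $\LPR_p$ if and only if $\Lambda_{p,1}(X)<\infty$.

By \cite[Theorem 6.1]{RdF} we have $\Lambda_{p,w}(\C)<\infty$. This extends to
Hilbert spaces $H$:
\begin{equation}\label{eq:Hilbert}
\Lambda_{p,w}(H)=\Lambda_{p,w}(\C)<\infty\qquad(H\ne\{0\}).
\end{equation}
Indeed, we may assume $\dim H<\infty$. Apply the scalar inequality to the inner
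product of $f$ with a standard Gaussian vector in $H$, and average the $p$-th powers.

If $X$ is a UMD space, the Riesz projection $S_{(0,\infty)}$ is bounded on
$L^p(w;X)$, since $w\in A_p$ (see \cite{HNVW1,RRT}). Each $S_J$ is a difference of two
modulated copies of this projection. By Kahane's contraction principle it follows that
\begin{equation}\label{eq:Rbdd}
\Big\|\sum_jr_jS_{J_j}g_j\Big\|_{p,w;X}\lesssim_{p,w,X}\Big\|\sum_jr_jg_j\Big\|_{p,w;X}
\end{equation}
for arbitrary bounded intervals $J_j$ and functions $g_j\in L^p(w;X)$.

\subsection{Schatten classes} (See \cite{HNVW1}).
The singular values of a compact operator or a rectangular matrix $x$ are denoted by
$\sigma_1(x)\ge\sigma_2(x)\ge\dots$, and $\|x\|_s$ is their $\ell^s$-norm. In particular
$\|x\|_\infty$ is the operator norm. The Schatten class $\Sch^s$ over $\ell^2$ is a UMD
space for $1<s<\infty$. Its subspace of $n\times n$ matrices is denoted by $\Sch^s_n$.

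For $d\times d$ matrices $x_1,\dots,x_N$ let $\col(x_j)$ be the $Nd\times d$ matrix
obtained by stacking them. For $2\le s<\infty$, the noncommutative Khintchine
inequality \cite{LP} and the Kahane--Khintchine inequalities give
\begin{equation}\label{eq:Khintchine}
\Big(\E\Big\|\sum_jr_jx_j\Big\|_s^p\Big)^{1/p}
\lesssim_{p,s}\|\col(x_j)\|_s+\|\col(x_j^{\mathsf T})\|_s,
\end{equation}
where $x^{\mathsf T}$ is the transpose of $x$.

\subsection{Matrix-valued BMO} (See \cite{Mus}).
For a Hilbert space valued function $u$ and a bounded interval $Q$ let
\[
\osc(u;Q):=\big\lb|u-\lb u\rb_Q|^2\big\rb_Q^{1/2}.
\]
For a matrix-valued function $Y$ we write $\osc_2(Y;Q)$ for this quantity taken with
respect to the Hilbert--Schmidt norm, and we put
\[
\osc_\infty(Y;Q):=\max\Big\{\sup_{|v|=1}\osc(Yv;Q),\ \sup_{|\xi|=1}\osc(\xi^*Y;Q)\Big\}.
\]
The two suprema are the column and the row oscillation of $Y$.

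\begin{proposition}\label{prop:Musat}
Let $2<s<\infty$, let $Q$ be a dyadic interval, and let $Z$ be a square integrable
matrix-valued function on $Q$ with mean zero. If $\osc_\infty(Z;R)\le c$ for all dyadic
intervals $R\subseteq Q$, then
\[
\int_Q\|Z\|_s^s\,dx\lesssim_s c^{s-2}\int_Q\|Z\|_2^2\,dx,
\]
with a constant independent of the size of the matrices.
\end{proposition}

\begin{proof}
Musat \cite{Mus} proved that $[\mathrm{BMO}(\mathscr M),L^2(\mathscr M)]_{2/s}=L^s(\mathscr M)$,
with equivalent norms, for every finite von Neumann algebra $\mathscr M$ with a filtration.
Here $\|x\|_{\mathrm{BMO}}$ is the larger of
$\sup_k\|\E_k|x-\E_{k-1}x|^2\|^{1/2}$ and the same expression for $x^*$. Hence
$\|x\|_{L^s}^s\lesssim\|x\|_{\mathrm{BMO}}^{s-2}\|x\|_{L^2}^2$.

We use this for the tensor product of $L^\infty(0,1)$ with the hyperfinite
$\mathrm{II}_1$ factor, filtered dyadically in the first variable. The factor contains every
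matrix algebra with its normalised trace, so the constant depends on $s$ only. Rescale
$Q$ to $(0,1)$ and pad $Z$ with zeros to make it square. Then
$\|Z\|_{\mathrm{BMO}}\le\sqrt2\,c$, and the normalisations of the trace and the measure
cancel from the two sides.
\end{proof}

\subsection{Unitarily invariant norms} (See \cite{Cal}).
A symmetric norm $E$ on $\C^d$ defines the space $\Sch^E$ of $d\times d$ matrices
with norm $\|(\sigma_i(x))_{i=1}^d\|_E$. Given finitely many symmetric norms $E_m$ and
numbers $\theta_m>0$ with sum $1$, the \emph{Calder\'on product} $\prod_mE_m^{\theta_m}$
is the norm whose unit ball consists of all $x$ such that
$|x|\le\prod_m|x^{(m)}|^{\theta_m}$ coordinatewise, for some $x^{(m)}$ with
$\|x^{(m)}\|_{E_m}\le1$.

\begin{proposition}\label{prop:interp}
If $E=\prod_mE_m^{\theta_m}$, then
$\Lambda_{p,w}(\Sch^E)\le\prod_m\Lambda_{p,w}(\Sch^{E_m})^{\theta_m}$.
\end{proposition}

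\begin{proof}
By induction we may assume $E=E_0^{1-\theta}E_1^\theta$, so that
$E=[E_0,E_1]_\theta$ isometrically. For unitaries $U,V$, the maps
$a\mapsto U\operatorname{diag}(a)V$ and $y\mapsto((U^*yV^*)_{ii})_i$ are contractive for
every symmetric norm. Taking $U,V$ from the singular value decomposition of a given matrix,
we obtain the well-known isometric identity $[\Sch^{E_0},\Sch^{E_1}]_\theta=\Sch^E$. Now
interpolate the operator $R_\I$ between the corresponding Bochner spaces.
\end{proof}

\subsection{Property $(\alpha)$} (See \cite{HNVW2,Pis}).
Let $(r_i)$ and $(r_j')$ be independent Rademacher sequences. A Banach space $X$ has
\emph{property $(\alpha)$} if there is a constant $C$ such that
\begin{equation}\label{eq:alpha}
\E\Big\|\sum_{i,j}\alpha_{ij}r_ir_j'x_{ij}\Big\|\le C\,\E\Big\|\sum_{i,j}r_ir_j'x_{ij}\Big\|
\end{equation}
for all finite arrays of vectors $x_{ij}\in X$ and signs $\alpha_{ij}$. Banach lattices
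with finite cotype have this property, and it passes to subspaces and isomorphic images.

\section{Local square function estimates}\label{sec:local}

This section contains the Hilbert space part of the argument. It follows the lines of
\cite{RdF}; we include the proofs because the intermediate estimates are needed in
Section \ref{sec:matrix}. In both sections the implied constants are absolute unless
indicated otherwise, and $H$ denotes a finite-dimensional Hilbert space.

Fix disjoint bounded intervals $I_j=(a_j,b_j)$, $1\le j\le N$, with
$|I_1|\ge\dots\ge|I_N|>0$. Put $\rho:=\sqrt2$ and define $K_j\in\Z$ by
\[
\rho^{K_j-1}<\tfrac12|I_j|\le\rho^{K_j}.
\]
Then $\rho^{K_j+1}<|I_j|$. For each $k\in\Z$ the set $\{j:K_j\ge k\}$ is an initial
segment $\{1,\dots,N_k\}$, which is empty for large $k$. Since the intervals are disjoint,
\begin{equation}\label{eq:sep}
|a_j-a_{j'}|\ge\rho^k\qquad\text{for distinct }j,j'\le N_k.
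\end{equation}

For a Schwartz function $\phi$ we write $\phi_k(x):=\rho^k\phi(\rho^kx)$. Choose a smooth
non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on
$[\rho,\infty)$, and define $\psi$ by $\widehat\psi(t)=\chi(t)-\chi(\rho t)$. Then
$\widehat{\psi_k}$ is non-negative and supported in $[\rho^{k-1},\rho^{k+1}]$, and
$\sum_{k\le K}\widehat{\psi_k}(t)=\one_{(0,\infty)}(t)\chi(\rho^{-K}t)$. Writing $I_j^-$ for
the left half of $I_j$, we therefore have
\begin{equation}\label{eq:symbol}
\one_{I_j^-}\le\sum_{k\le K_j}\widehat{\psi_k}(\cdot-a_j)\le\one_{I_j}.
\end{equation}
For $g\in L^2(\R;H)$ we define
\[
D_{jk}g:=\psi_k*(e_{-a_j}g),\qquad T_jg:=\sum_{k\le K_j}D_{jk}g,
\]
where the sum converges in $L^2(\R;H)$.

For $k\in\Z$ and a bounded interval $Q$ with centre $c_Q$ let
\[
P_k(x):=\frac{\rho^k}{(1+\rho^k|x|)^4},\qquad
\omega_Q(x):=\frac{|Q|^{-1}}{(1+|x-c_Q|/|Q|)^2}.
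\]
We call $k$ \emph{fine} (for $Q$) if $\rho^k|Q|\ge1$, and \emph{coarse} otherwise. For
functions $G\ge0$, the usual majorisation of radially decreasing kernels gives
\begin{equation}\label{eq:max}
\int_\R G\,\omega_Q\,dx\lesssim\inf_QMG,\qquad
\sup_QP_k*G\lesssim\inf_QMG\quad(k\text{ coarse}).
\end{equation}
For fine $k$ we have $\omega_Q(x-y)\le(1+\rho^k|y|)^2\omega_Q(x)$, and hence
\begin{equation}\label{eq:Pomega}
P_k*\omega_Q\lesssim\omega_Q\qquad(k\text{ fine}).
\end{equation}

\begin{lemma}\label{lem:single}
For every Schwartz function $\phi$, all $k\in\Z$ and all $g\in L^2(\R;H)$,
\[
\sum_{j\le N_k}|\phi_k*(e_{-a_j}g)(x)|^2\lesssim_\phi P_k*|g|^2(x),\qquad x\in\R.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sep} and the large sieve inequality (see \cite{MV}), a function $G$ supported
in an interval of length $\rho^{-k}$ satisfies
$\sum_{j\le N_k}|\widehat G(a_j)|^2\lesssim\rho^{-k}\int|G|^2\,dy$. The $H$-valued case
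follows by summing over coordinates. Apply this to $G=\phi_k(x-\cdot)g\one_{J_m}$, where
$J_m=x+\rho^{-k}[m,m+1)$. By the triangle inequality and the decay of $\phi$,
\[
\Big(\sum_{j\le N_k}|\phi_k*(e_{-a_j}g)(x)|^2\Big)^{1/2}
\lesssim_\phi\sum_{m\in\Z}(1+|m|)^{-4}\Big(\rho^k\int_{J_m}|g|^2\,dy\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $m$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:Plancherel}
For all bounded intervals $Q$ and all $g\in L^2(\R;H)$,
\begin{align}
\sum_{k\ \mathrm{fine}}\ \sum_{j\le N_k}\int_\R|D_{jk}g|^2\omega_Q\,dx
&\lesssim\int_\R|g|^2\omega_Q\,dx,\label{eq:Pl1}\\
\sum_{k\ \mathrm{fine}}\int_\R|\psi_k*g|^2\omega_Q\,dx
&\lesssim\int_\R|g|^2\omega_Q\,dx.\label{eq:Pl2}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell=|Q|$ and $Q_m=Q+m\ell$ for $m\in\Z$. Split $g=g_0+g_1$ with
$g_0=g\one_{3Q_m}$. By \eqref{eq:symbol} and Plancherel's theorem,
\[
\sum_k\sum_{j\le N_k}\int_\R|D_{jk}g_0|^2\,dx\le\int_{3Q_m}|g|^2\,dy.
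\]
For $g_1$ we use Lemma \ref{lem:single} and the bound
$\sum_{k\ \mathrm{fine}}P_k(x-y)\lesssim\ell^3|x-y|^{-4}$. Together these give
\[
\sum_{k\ \mathrm{fine}}\ \sum_{j\le N_k}\int_{Q_m}|D_{jk}g|^2\,dx
\lesssim\int_\R\frac{|g(y)|^2}{(1+|y-c_{Q_m}|/\ell)^4}\,dy.
\]
Multiply by $\ell^{-1}(1+|m|)^{-2}$ and sum over $m$. Since
$\sum_m(1+|m|)^{-2}(1+|t-m|)^{-4}\lesssim(1+|t|)^{-2}$, this proves \eqref{eq:Pl1}. To obtain
\eqref{eq:Pl2}, apply \eqref{eq:Pl1} to the single interval $(0,b)$ and let $b\to\infty$.
\end{proof}

The next lemma converts such estimates into bounds for the oscillation.

\begin{lemma}\label{lem:osc}
Let $u=\sum_ku_k$ in $L^2(\R;H)$, where $\widehat{u_k}$ is supported in
$[\rho^{k-1},\rho^{k+1}]$ and $u_k=0$ for large $k$. Suppose that, for some bounded
interval $Q$ and some $c\ge0$,
\begin{enumerate}[\rm(1)]
\item $\sum_{k\ \mathrm{fine}}\int_\R|u_k|^2\omega_Q\,dx\le c^2$;
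\item $\sup_Q|u_k'|\le c\rho^k$ for all coarse $k$.
\end{enumerate}
Then $\osc(u;Q)\lesssim c$.
\end{lemma}

\begin{proof}
The coarse terms contribute at most $\sum_{k\ \mathrm{coarse}}c\rho^k|Q|\lesssim c$. For the
fine terms, fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $[-\frac12,\frac12]$ whose
Fourier transform is supported in $[-\frac14,\frac14]$, and let
$\eta_Q(x)=\eta((x-c_Q)/|Q|)$. For fine $k$, the Fourier transform of $\eta_Qu_k$ is
supported in $[\frac13\rho^k,2\rho^k]$. These intervals have bounded overlap, so
\[
\int_Q\Big|\sum_{k\ \mathrm{fine}}u_k\Big|^2dx
\le\int_\R\Big|\sum_{k\ \mathrm{fine}}\eta_Qu_k\Big|^2dx
\lesssim\sum_{k\ \mathrm{fine}}\int_\R|\eta_Qu_k|^2\,dx\lesssim c^2|Q|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:RdF}
For all $g\in L^2(\R;H)$ and all bounded intervals $Q$, the $H^N$-valued function
$Tg=(T_jg)_{j=1}^N$ satisfies
$\osc(Tg;Q)^2\lesssim\inf_QM(|g|^2)$.
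\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:osc} to $u_k=(\one_{\{j\le N_k\}}D_{jk}g)_{j=1}^N$. Condition (1)
follows from \eqref{eq:Pl1} and \eqref{eq:max}. Since
$(D_{jk}g)'=\rho^k(\psi')_k*(e_{-a_j}g)$, Lemma \ref{lem:single} and \eqref{eq:max} give
\begin{equation}\label{eq:deriv}
\sup_Q\sum_{j\le N_k}|(D_{jk}g)'|^2\lesssim\rho^{2k}\inf_QM(|g|^2)\qquad(k\text{ coarse}),
\end{equation}
which is condition (2).
\end{proof}

\section{The row oscillation}\label{sec:matrix}

We keep the notation of Section \ref{sec:local}. Let $f$ be a simple function with values
in the $d\times d$ matrices, and put
\begin{equation}\label{eq:YF}
Y:=\col(T_jf),\qquad F:=\big(M(\|f(\cdot)\|_\infty^2)\big)^{1/2}.
\end{equation}
Here and below $\|f\|_\infty$ and $\|f\|_2$ denote pointwise matrix norms. The following
estimate is the core of the paper. Its constants depend neither on $d$ nor on the intervals.

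\begin{theorem}\label{thm:osc}
If all values of $f$ have rank at most $n$, then for every bounded interval $Q$,
\[
\osc_2(Y;Q)\lesssim\sqrt n\,\inf_QF,\qquad
\osc_\infty(Y;Q)\lesssim\log(2n)\,\inf_QF.
\]
\end{theorem}

Only the row oscillation requires work. For this we fix $Q$ and a unit vector
$\xi=(\xi_1,\dots,\xi_N)\in(\C^d)^N$. For $A\subseteq\{1,\dots,N\}$ we put
\[
\mu(A):=\sum_{j\in A}|\xi_j|^2,\qquad u_k^A:=\sum_{j\in A}\xi_j^*D_{jk}f.
\]
Thus $\mu$ is a probability measure and $u_k^A$ takes values in the row vectors of length
$d$. The first lemma treats rectangular sets of indices $(j,k)$, for which there is no loss.

\begin{lemma}\label{lem:rect}
Let $A\subseteq\{1,\dots,N\}$, and let $\mathscr K$ be a set of fine indices such that
$A\subseteq\{1,\dots,N_k\}$ for all $k\in\mathscr K$. Then
\[
\sum_{k\in\mathscr K}\int_\R|u_k^A|^2\omega_Q\,dx\lesssim\mu(A)\inf_QF^2.
\]
\end{lemma}

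\begin{proof}
We may assume that $A$ and $\mathscr K$ are non-empty. Then $\mathscr K$ has a largest
element $\kappa$. Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[0,\rho]$ and put
\[
G:=\col\big(\phi_\kappa*(e_{-a_j}f)\big)_{j\in A},\qquad
g:=\sum_{j\in A}\xi_j^*\,\phi_\kappa*(e_{-a_j}f).
\]
Since $A\subseteq\{1,\dots,N_\kappa\}$, we can apply Lemma \ref{lem:single} to $fv$ for each
unit vector $v\in\C^d$. This gives $\|G\|_\infty^2\lesssim P_\kappa*\|f\|_\infty^2$ at every
point, and therefore
\[
|g|^2\le\mu(A)\|G\|_\infty^2\lesssim\mu(A)\,P_\kappa*\|f\|_\infty^2.
\]
For $k\le\kappa$ we have $\psi_k*\phi_\kappa=\psi_k$, so that $u_k^A=\psi_k*g$. By
\eqref{eq:Pl2} and \eqref{eq:Pomega},
\[
\sum_{k\in\mathscr K}\int_\R|u_k^A|^2\omega_Q\,dx\lesssim\int_\R|g|^2\omega_Q\,dx
\lesssim\mu(A)\int_\R\|f\|_\infty^2\,\omega_Q\,dx.
\]
It remains to apply \eqref{eq:max}.
\end{proof}

The second lemma is the Rademacher--Menshov decomposition relative to $\mu$, stopped after
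$L$ steps.

\begin{lemma}\label{lem:RM}
For each integer $L\ge0$ there are families $\mathscr A_0,\dots,\mathscr A_L$, each
consisting of pairwise disjoint subsets of $\{1,\dots,N\}$, such that every initial
segment is a disjoint union
\[
\{1,\dots,\nu\}=A_0\cup\dots\cup A_L\cup B
\]
with $A_l\in\mathscr A_l\cup\{\emptyset\}$ and $\mu(B)\le2^{-L}$.
\end{lemma}

\begin{proof}
Put $t_j=\mu(\{1,\dots,j\})$ and $t_0=0$. Let $\mathscr A_l$ consist of the sets
$A(\Delta)=\{j:t_{j-1}\in\Delta\}$, where $\Delta$ runs over the half-open dyadic
subintervals of $[0,1)$ of length $2^{-l}$.

Given $\nu$, let $\tau=2^{-L}\lfloor2^Lt_\nu\rfloor$. The interval $[0,\tau)$ is a disjoint
union of dyadic intervals $\Delta$ with distinct lengths in $\{1,\frac12,\dots,2^{-L}\}$.
The corresponding sets $A(\Delta)$ partition $\{j:t_{j-1}<\tau\}$, which is contained in
$\{1,\dots,\nu\}$. Let $B$ be the rest of this segment. The intervals $[t_{j-1},t_j)$,
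$j\in B$, are disjoint and contained in $[\tau,t_\nu)$. Hence $\mu(B)\le2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Since $\|f\|_2^2\le n\|f\|_\infty^2$, the first estimate is Proposition \ref{prop:RdF} with
$H=\Sch^2_d$. The same proposition, applied to $fv$, gives $\osc(Yv;Q)\lesssim\inf_QF$ for
all unit vectors $v$.

For the row oscillation we write
\[
\xi^*Y=\sum_ku_k,\qquad u_k:=u_k^{\{1,\dots,N_k\}},
\]
and verify the conditions of Lemma \ref{lem:osc}. If $k$ is coarse and $x\in Q$, then
\eqref{eq:deriv} gives
\[
|u_k'(x)|^2\le\sup_{|v|=1}\sum_{j\le N_k}|(D_{jk}(fv))'(x)|^2\lesssim\rho^{2k}\inf_QF^2.
\]

To treat the fine indices, take $L=\lceil\log_2n\rceil$ and let
\[
\{1,\dots,N_k\}=A_0(k)\cup\dots\cup A_L(k)\cup B(k)
\]
be the decomposition of Lemma \ref{lem:RM}. For fixed $l$ we group the indices $k$ according
to the set $A_l(k)$ and apply Lemma \ref{lem:rect} to each group. As the members of
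$\mathscr A_l$ are disjoint,
\begin{equation}\label{eq:level}
\sum_{k\ \mathrm{fine}}\int_\R|u_k^{A_l(k)}|^2\omega_Q\,dx
\lesssim\sum_{A\in\mathscr A_l}\mu(A)\inf_QF^2\le\inf_QF^2.
\end{equation}
For the remainder, the Cauchy--Schwarz inequality gives
\[
|u_k^{B(k)}|^2\le\mu(B(k))\sum_{j\in B(k)}\|D_{jk}f\|_\infty^2
\le2^{-L}\sum_{j\le N_k}\|D_{jk}f\|_2^2.
\]
By \eqref{eq:Pl1} with $H=\Sch^2_d$, followed by \eqref{eq:max},
\begin{equation}\label{eq:remainder}
\sum_{k\ \mathrm{fine}}\int_\R|u_k^{B(k)}|^2\omega_Q\,dx
\lesssim2^{-L}\int_\R\|f\|_2^2\,\omega_Q\,dx\lesssim2^{-L}n\inf_QF^2\le\inf_QF^2.
\end{equation}
Combining \eqref{eq:level} and \eqref{eq:remainder} by the triangle inequality, we obtain
\[
\Big(\sum_{k\ \mathrm{fine}}\int_\R|u_k|^2\omega_Q\,dx\Big)^{1/2}\lesssim(L+2)\inf_QF.
\]
Lemma \ref{lem:osc} now shows that $\osc(\xi^*Y;Q)\lesssim\log(2n)\inf_QF$, uniformly in $\xi$.
\end{proof}

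\section{Rubio de Francia estimates in Schatten classes}\label{sec:Schatten}

We can now state our first main result.

\begin{theorem}\label{thm:Schatten}
Let $2<p,s<\infty$ and $w\in A_{p/2}$. For all finite families $\I$ of disjoint bounded
intervals and all simple functions $f:\R\to\Sch^s$,
\[
\|R_\I f\|_{p,w;\Sch^s}\lesssim_{p,s,w}
\sum_{i\ge0}(i+1)^{1-2/s}\,2^{i/s}\,\|\sigma_{2^i}(f)\|_{L^p(w)}.
\]
\end{theorem}

To deduce it from Theorem \ref{thm:osc} we need a matrix version of the sharp function
inequality of Fefferman and Stein \cite{FS}. It follows by inserting
Proposition \ref{prop:Musat} into the usual good-$\lambda$ argument.

\begin{proposition}\label{prop:FS}
Let $2<p,s<\infty$ and $w\in A_p$. Let $Y$ be a matrix-valued function with entries in
$L^2(\R)\cap L^p(w)$, let $F\ge0$ be measurable, and let $c_2,c_\infty>0$. Suppose that
\[
\osc_2(Y;Q)\le c_2\inf_QF,\qquad\osc_\infty(Y;Q)\le c_\infty\inf_QF
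\]
for all dyadic intervals $Q$. Then
\[
\|Y\|_{p,w;\Sch^s}\lesssim_{p,s,w}c_\infty^{1-2/s}c_2^{2/s}\|F\|_{L^p(w)}.
\]
\end{proposition}

\begin{proof}
Put $\Gamma=c_\infty^{1-2/s}c_2^{2/s}$ and $\mathscr MY(x)=\sup_{Q\ni x}\|\lb Y\rb_Q\|_s$, the
supremum being over dyadic intervals. Fix $\lambda>0$ and $0<\gamma<1$, and let
$t=\gamma\lambda/\Gamma$. Since $Y$ is square integrable, $\{\mathscr MY>\lambda\}$ is the
disjoint union of the maximal dyadic intervals $Q$ with $\|\lb Y\rb_Q\|_s>\lambda$. We claim
that each of them satisfies
\begin{equation}\label{eq:good}
|Q\cap\{\mathscr MY>2\lambda,\ F\le t\}|\lesssim_s\gamma^s|Q|.
\end{equation}

Call a dyadic interval \emph{good} if it meets $\{F\le t\}$. Ancestors of good intervals are
good. In proving \eqref{eq:good} we may assume that $Q$, and hence its parent $\widehat Q$,
is good. For a dyadic interval $R$ with children $R_\pm$ let
$\Delta_RY=\sum_\pm(\lb Y\rb_{R_\pm}-\lb Y\rb_R)\one_{R_\pm}$, and define
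\[
Z:=\sum_{R\subseteq\widehat Q,\ R\text{ good}}\Delta_RY.
\]
If $R\subseteq\widehat Q$ is not good, then $Z$ is constant on $R$. If it is good, then by the
orthogonality of martingale differences each of the oscillations of $Z$ on $R$ is at most
the corresponding oscillation of $Y$. Hence $\osc_\infty(Z;R)\le c_\infty t$ for all dyadic
$R\subseteq\widehat Q$, and $\int_{\widehat Q}\|Z\|_2^2\,dx\le(c_2t)^2|\widehat Q|$.
Proposition \ref{prop:Musat} yields
\[
\int_{\widehat Q}\|Z\|_s^s\,dx\lesssim_s(\Gamma t)^s|Q|=(\gamma\lambda)^s|Q|.
\]
Let $x$ belong to the set in \eqref{eq:good}. There is a dyadic $R\ni x$ with
$\|\lb Y\rb_R\|_s>2\lambda$, and $R\subseteq Q$ by maximality. All dyadic intervals containing
$x$ are good, so $\lb Z\rb_R=\lb Y\rb_R-\lb Y\rb_{\widehat Q}$. Since
$\|\lb Y\rb_{\widehat Q}\|_s\le\lambda$, it follows that $M(\|Z\|_s)(x)>\lambda$. Now
\eqref{eq:good} follows from the boundedness of $M$ on $L^s(\R)$.

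As $w\in A_\infty$, \eqref{eq:good} implies that
\[
w(\{\mathscr MY>2\lambda,\ \Gamma F\le\gamma\lambda\})\le C\gamma^\delta\,w(\{\mathscr MY>\lambda\})
\]
with $C,\delta>0$ depending only on $s$ and $w$. Integrating in $\lambda$ we get
\[
\|\mathscr MY\|_{L^p(w)}^p\le2^pC\gamma^\delta\|\mathscr MY\|_{L^p(w)}^p
+(2\Gamma/\gamma)^p\|F\|_{L^p(w)}^p.
\]
The left-hand side is finite because $M$ is bounded on $L^p(w)$. For small $\gamma$ the first
term on the right can be absorbed. Finally, $\|Y\|_s\le\mathscr MY$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schatten}]
Compression to the upper left $d\times d$ corner does not increase singular values, and
converges strongly to the identity on $\Sch^s$ as $d\to\infty$. We may therefore assume that
$f$ takes values in the $d\times d$ matrices.

\emph{Step 1.} Suppose that all values of $f$ have rank at most $n$. We show that
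\begin{equation}\label{eq:rank}
\|R_\I f\|_{p,w;\Sch^s}\lesssim_{p,s,w}(\log 2n)^{1-2/s}\,n^{1/s}\,\|\sigma_1(f)\|_{L^p(w)}.
\end{equation}
It suffices to estimate the contribution of the left halves $I_j^-$. The right halves are
then treated by reflecting $f$, $w$ and the intervals in the origin.

By \eqref{eq:symbol} we have $S_{I_j^-}f=S_{I_j^-}(e_{a_j}T_jf)$. Using \eqref{eq:Rbdd}, the
contraction principle and \eqref{eq:Khintchine}, we find
\[
\Big\|\sum_jr_jS_{I_j^-}f\Big\|_{p,w;\Sch^s}\lesssim_{p,s,w}
\|\col(T_jf)\|_{p,w;\Sch^s}+\|\col(T_jf^{\mathsf T})\|_{p,w;\Sch^s}.
\]
Since $f^{\mathsf T}$ and $f$ have the same singular values, we need only consider the first
term. Let $Y$ and $F$ be as in \eqref{eq:YF}. Each $T_j$ is the composition of a modulation,
the Riesz projection and convolution with a Schwartz function, so the entries of $Y$ belong to
$L^2(\R)\cap L^p(w)$. By Theorem \ref{thm:osc} and Proposition \ref{prop:FS},
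\[
\|Y\|_{p,w;\Sch^s}\lesssim_{p,s,w}(\log2n)^{1-2/s}\,n^{1/s}\,\|F\|_{L^p(w)}.
\]
As $p>2$ and $w\in A_{p/2}$, the operator $M$ is bounded on $L^{p/2}(w)$. Hence
$\|F\|_{L^p(w)}\lesssim_{p,w}\|\sigma_1(f)\|_{L^p(w)}$, and \eqref{eq:rank} follows.

\emph{Step 2.} In general, take a singular value decomposition of each of the finitely many
values of $f$, and let $f_i$ collect the terms with indices in $[2^i,2^{i+1})$. Then
$f=\sum_{i\ge0}f_i$ is a finite sum, the values of $f_i$ have rank at most $2^i$, and
$\sigma_1(f_i)=\sigma_{2^i}(f)$. Apply \eqref{eq:rank} to each $f_i$ and sum.
\end{proof}

Since $\sigma_{2^i}(x)\le2^{-i/q}\|x\|_q$ for all $q$, and $\sigma_{2^i}(x)=0$ if $x$ is an
$n\times n$ matrix and $2^i>n$, we obtain:

\begin{corollary}\label{cor:Schatten}
Let $2<p,s<\infty$ and $w\in A_{p/2}$.
\begin{enumerate}[\rm(1)]
\item If $2\le q<s$, then $\|R_\I f\|_{p,w;\Sch^s}\lesssim_{p,q,s,w}\|f\|_{p,w;\Sch^q}$ for all
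$\I$ and all simple $f:\R\to\Sch^q$.
\item For all $n\ge1$ we have $\Lambda_{p,w}(\Sch^s_n)\lesssim_{p,s,w}(\log2n)^{2-2/s}$.
\end{enumerate}
\end{corollary}

\section{Orlicz ideals with the LPR property}\label{sec:Orlicz}

Let $\Phi:[0,\infty)\to[0,\infty)$ be an Orlicz function, that is, a strictly increasing
convex function with $\Phi(0)=0$. The \emph{Orlicz ideal} $\Sch^\Phi$ is the Banach space of
compact operators $x$ on $\ell^2$ for which
\[
\|x\|_\Phi:=\inf\Big\{\lambda>0:\ \sum_{i\ge1}\Phi(\sigma_i(x)/\lambda)\le1\Big\}<\infty.
\]

\begin{definition}\label{def:adm}
We call $\Phi$ \emph{admissible with profile $h$} if $h:[0,\infty)\to[0,\infty)$ is concave
and non-decreasing, $h(0)=0$, and
\[
\Phi^{-1}(u)\eqsim u^{1/2}e^{h(\log(1/u))}\quad(0<u\le1),\qquad
\int_1^\infty\frac{h(v)}{v^2}\,dv<\infty.
\]
\end{definition}

Note that $h(v)/v\le\int_v^\infty h(t)t^{-2}\,dt$, so that $h(v)=o(v)$ as $v\to\infty$.

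\begin{example}\label{ex:log}
Let $\beta>0$, $L(t)=\log(e+1/t)$ and $\Phi(t)=t^2L(t)^{-\beta}$. The derivative
\[
\Phi'(t)=2tL(t)^{-\beta}+\beta L(t)^{-\beta-1}\frac{t}{et+1}
\]
is positive and increasing, so $\Phi$ is an Orlicz function. It is admissible with profile
$h(v)=\frac\beta2\log(1+v)$.
\end{example}

Our second main result reads as follows.

\begin{theorem}\label{thm:Orlicz}
If $\Phi$ is admissible, then $\Lambda_{p,w}(\Sch^\Phi)<\infty$ for all $2<p<\infty$ and
$w\in A_{p/2}$. In particular, $\Sch^\Phi$ has $\LPR_p$ for all $2<p<\infty$.
\end{theorem}

We shall represent the norm of $\Sch^\Phi$ as a Calder\'on product of norms to which
Theorem \ref{thm:Schatten} applies. Fix $d\ge1$. For a continuous, strictly increasing,
concave function $\varphi$ on $[0,1]$ with $\varphi(0)=0$, let $E(\varphi)$ be the symmetric
norm on $\C^d$ with unit ball
\[
\Big\{x:\ |x_i|\le\varphi(u_i)\ \text{for some }u_1,\dots,u_d\ge0\text{ with }\sum_iu_i\le1\Big\}.
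\]
For $\varphi=\Phi^{-1}$, the space $\Sch^{E(\varphi)}$ is the subspace of $d\times d$ matrices
in $\Sch^\Phi$. Comparable functions give comparable norms, with the same constants. Our
building blocks are the functions
\[
\varphi_m(u):=\min\{u^{1/4},e^{m/4}u^{1/2}\}
=u^{1/2}\exp\big(\tfrac14\min\{\log(1/u),m\}\big),\qquad m=0,1,2,\dots
\]

\begin{lemma}\label{lem:blocks}
We have $\Lambda_{p,w}(\Sch^{E(\varphi_m)})\le C_{p,w}(m+1)^{3/2}$, with $C_{p,w}$ independent
of $m$ and $d$.
\end{lemma}

\begin{proof}
The unit ball of $E(\varphi_m)$ is given by $\sum_i\max\{|x_i|^4,e^{-m/2}|x_i|^2\}\le1$. Hence
the norm of $X:=\Sch^{E(\varphi_m)}$ satisfies
\[
\max\{\|x\|_4,e^{-m/4}\|x\|_2\}\le\|x\|_X\le\sqrt2\max\{\|x\|_4,e^{-m/4}\|x\|_2\}.
\]
By \eqref{eq:Hilbert} we have $e^{-m/4}\|R_\I f\|_{p,w;\Sch^2}\lesssim_{p,w}\|f\|_{p,w;X}$.
Moreover,
\[
2^{i/4}\sigma_{2^i}(x)\le\min\{\|x\|_4,2^{-i/4}\|x\|_2\}\le\min\{1,2^{-i/4}e^{m/4}\}\|x\|_X,
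\]
and $\sum_{i\ge0}(i+1)^{1/2}\min\{1,2^{-i/4}e^{m/4}\}\lesssim(m+1)^{3/2}$. The required bound
for $\|R_\I f\|_{p,w;\Sch^4}$ thus follows from Theorem \ref{thm:Schatten} with $s=4$.
\end{proof}

The next lemma is the familiar product formula for Orlicz spaces (cf.\ \cite{Cal}). We need
to know that its constant does not depend on the number of factors.

\begin{lemma}\label{lem:product}
Let $\varphi=\prod_m\varphi_m^{\theta_m}$ be a finite product with $\theta_m>0$ and
$\sum_m\theta_m=1$, and let $E=\prod_mE(\varphi_m)^{\theta_m}$. Then
$\|x\|_E\le\|x\|_{E(\varphi)}\le2\|x\|_E$ for all $x\in\C^d$.
\end{lemma}

\begin{proof}
As a geometric mean of concave functions, $\varphi$ is concave. The first inequality is
immediate from the definitions. Conversely, let $\|x\|_E\le1$. Then
$|x_i|\le\prod_m\varphi_m(u_{mi})^{\theta_m}$ with $\sum_iu_{mi}\le1$ for each $m$. Put
$u_i=\sum_m\theta_mu_{mi}$, so that $\sum_iu_i\le1$. If $u_i=0$, then $x_i=0$. Otherwise
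$\varphi_m(u_{mi})\le(1+u_{mi}/u_i)\varphi_m(u_i)$ by monotonicity and concavity. The
inequality between geometric and arithmetic means then gives
\[
|x_i|\le\varphi(u_i)\sum_m\theta_m(1+u_{mi}/u_i)=2\varphi(u_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Orlicz}]
Let $h$ be the profile of $\Phi$, and put $\delta_m=h(m)-h(m-1)$ for $m\ge1$. By concavity,
this sequence is non-increasing and $0\le\delta_m\le h(m)/m\to0$. Choose $m_0\ge1$ with
$4\delta_{m_0}<1$ and set
\[
\theta_m:=4(\delta_m-\delta_{m+1}),\qquad m\ge m_0.
\]
Then $\theta_m\ge0$ and $\sum_{m\ge m_0}\theta_m<1$. Furthermore, by the integral condition on $h$,
\begin{equation}\label{eq:Theta}
\Theta:=\sum_{m\ge m_0}\theta_m\log(m+1)
\le4\sum_{m\ge1}(\delta_m-\delta_{m+1})\sum_{i=1}^m\frac1i
=4\sum_{i\ge1}\frac{\delta_i}{i}\le4\sum_{i\ge1}\frac{h(i)}{i^2}<\infty.
\end{equation}
For $m_0\le K\le\infty$ define
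\[
h_K(v):=\frac14\sum_{m=m_0}^K\theta_m\min\{v,m\},\qquad
\varphi^{(K)}(u):=u^{1/2}e^{h_K(\log(1/u))}.
\]
For finite $K$, the function $\varphi^{(K)}$ is the product of the factors
$\varphi_m^{\theta_m}$, $m_0\le m\le K$, and of $\varphi_0$ raised to the power
$1-\sum_{m=m_0}^K\theta_m$. Proposition \ref{prop:interp}, Lemmas \ref{lem:blocks}
and \ref{lem:product} and \eqref{eq:Theta} therefore give
\begin{equation}\label{eq:uniform}
\Lambda_{p,w}\big(\Sch^{E(\varphi^{(K)})}\big)\le2C_{p,w}e^{3\Theta/2}.
\end{equation}
As $K\to\infty$, the unit balls of the norms $E(\varphi^{(K)})$ increase, and their union is
dense in the unit ball of $E(\varphi^{(\infty)})$. The norms thus decrease to
$E(\varphi^{(\infty)})$, and \eqref{eq:uniform} also holds for $K=\infty$.

For $i\ge m_0$, the function $h_\infty$ has slope $\delta_i$ on $(i-1,i)$. Hence $h-h_\infty$
is constant on the integers $i\ge m_0$. Both functions are non-decreasing, and both increase by
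at most $\delta_1$ between consecutive integers, so $h-h_\infty$ is bounded. It follows that
$\varphi^{(\infty)}\eqsim\Phi^{-1}$ on $[0,1]$. We have proved that
\begin{equation}\label{eq:finite}
\|R_\I f\|_{p,w;\Sch^\Phi}\lesssim_{p,w,\Phi}\|f\|_{p,w;\Sch^\Phi}
\end{equation}
for all simple $f$ with values in the $d\times d$ matrices, with a constant independent of $d$.

It remains to check that finite matrices are dense in $\Sch^\Phi$. Since $h$ is subadditive,
\[
\Phi^{-1}(u/\lambda)\lesssim_\Phi\lambda^{-1/2}e^{h(\log\lambda)}\Phi^{-1}(u),
\qquad0<u\le1,\ \lambda\ge1.
\]
As $h(v)=o(v)$, there is a $\lambda$ such that $\Phi^{-1}(u/\lambda)\le\frac12\Phi^{-1}(u)$ for
$0<u\le1$. This means that $\Phi(2t)\le\lambda\Phi(t)$ for small $t$. Under this
$\Delta_2$-condition the singular value expansion of every $x\in\Sch^\Phi$ converges in norm.
Rank one operators are limits of finite matrices, so the density follows. Hence
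\eqref{eq:finite} extends to all simple functions with values in $\Sch^\Phi$.
\end{proof}

\begin{remark}
The inverse of $\varphi^{(\infty)}$ extends to an Orlicz function. Thus every $h$ as in
Definition \ref{def:adm} is a profile; for instance, one may take $h(v)=v^\beta$ with $0<\beta<1$.
\end{remark}

\section{A counterexample}\label{sec:counter}

We finally show that these ideals do not come from Banach lattices. The same pair of matrices
will show that they fail the Walsh version of the LPR property, which we recall first.

Let $(W_a)_{a\ge0}$ be the Walsh--Paley system on $[0,1]$. It satisfies
$W_aW_b=W_{a\oplus b}$, where $\oplus$ is the addition of binary digits modulo $2$. Following
\cite{Tse}, a Banach space has the \emph{Walsh $\LPR_p$ property} if \eqref{eq:LPR} holds on
$[0,1]$ for disjoint intervals $I_j$ of non-negative integers, with $S_{I}$ replaced by the
projection $S^W_I$ onto the Walsh functions with indices in $I$. For $2<p<\infty$, this
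property holds for the scalars \cite{Osi} and for the Banach lattices considered in \cite{PSX}
(see \cite{Tse}). It fails for $\Sch^p$ \cite{CH}.

\begin{theorem}\label{thm:counter}
Let $\Phi$ be admissible with an unbounded profile, for instance
$\Phi(t)=t^2\log^{-\beta}(e+1/t)$ with $\beta>0$. Then $\Sch^\Phi$ has $\LPR_p$ for all
$2<p<\infty$, but
\begin{enumerate}[\rm(1)]
\item it fails property $(\alpha)$, and hence is not isomorphic to a subspace of any Banach
lattice with finite cotype;
\item it fails the Walsh $\LPR_p$ property for all $2\le p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\LPR_p$ property is given by Theorem \ref{thm:Orlicz}. Let $n$ be a power of $2$, let
$U=(U_{ij})_{i,j=0}^{n-1}$ be a Hadamard matrix with entries $\pm1$, and let $J$ be the
$n\times n$ matrix with all entries $1$. The only non-zero singular value of $J$ is $n$,
whereas all singular values of $U$ equal $\sqrt n$. Therefore, if $h$ is the profile of $\Phi$,
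\begin{equation}\label{eq:ratio}
\frac{\|J\|_\Phi}{\|U\|_\Phi}=\frac{\sqrt n\,\Phi^{-1}(1/n)}{\Phi^{-1}(1)}
\eqsim e^{h(\log n)}\to\infty\qquad\text{as }n\to\infty.
\end{equation}
We write $E_{ij}$ for the matrix units. Multiplying rows and columns by signs does not change
the norm of a matrix.

(1): \ Take $x_{ij}=U_{ij}E_{ij}$ and $\alpha_{ij}=U_{ij}$. Then \eqref{eq:alpha} reads
$\|J\|_\Phi\le C\|U\|_\Phi$, which contradicts \eqref{eq:ratio}.

(2): \ For $0\le i<n$ put
\[
a_i:=2^{n+i}+\sum_{j:\,U_{ij}=-1}2^j,\qquad I_i:=[a_i,\,2^{n+i}+2^n).
\]
The integers $a_i\oplus2^j$, $0\le j<n$, and the interval $I_i$ all lie in
$[2^{n+i},2^{n+i}+2^n)$, and these blocks are disjoint for different $i$. Moreover,
$a_i\oplus2^j\in I_i$ if and only if the $j$-th digit of $a_i$ is $0$, that is, if and only if
$U_{ij}=1$. Consequently, the function
$f=\sum_{i,j}W_{a_i}W_{2^j}U_{ij}E_{ij}$ satisfies
\[
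\sum_ir_iS^W_{I_i}f=\sum_{i,j}r_iW_{a_i}W_{2^j}\,\tfrac12(1+U_{ij})E_{ij}.
\]
Almost everywhere, $f$ has norm $\|U\|_\Phi$, while the last sum has norm
$\frac12\|J+U\|_\Phi\ge\frac12(\|J\|_\Phi-\|U\|_\Phi)$. The assertion again follows from
\eqref{eq:ratio}.
\end{proof}

A Banach lattice with $\LPR_p$ has type $2$ by \cite{HTY}, and hence finite cotype. In
particular, the spaces of Theorem \ref{thm:counter} embed into no Banach lattice with the
LPR property.

\end{document}
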